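# Optimal Large-MIMO Detection with an Uncertain Channel via Bilinear Message Passing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Approximate message passing performs individually optimal (IO) detection in large MIMO systems of moderate load when the channel is known exactly. If the receiver has only a channel estimate, optimal detection must treat a whole coherence block jointly. This is a matrix factorization problem whose rank is proportional to the dimension. We construct a detector for it, Bi-LAMA, that uses a bounded number of matrix products. For all system parameters, we prove that it decouples the block into scalar Gaussian channels and is optimal in a broad class of iterative detectors. We then give conditions under which it computes the true symbol posteriors in the large-system limit, so that no detector of any complexity has a smaller error rate. The conditions hold at every signal-to-noise ratio and every load below the minimum recovery threshold of Jeon, Ghods, Maleki and Studer, provided that the block is long enough and the relative channel error is below a constant.

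## I. Introduction

Suppose that $K$ users transmit to $M$ antennas during $T$ time slots over a constant channel:

$$Y=HX+N,\qquad H=\hat H+\tilde H.$$

The receiver knows $Y$ and the estimate $\hat H$. The matrices $\hat H,\tilde H\in\mathbb C^{M\times K}$, $X\in\mathcal O^{K\times T}$ and $N\in\mathbb C^{M\times T}$ are independent and have i.i.d. entries. Those of $\hat H$, $\tilde H$ and $N$ are circular complex Gaussian with variances $(1-u)/M$, $u/M$ and $N_0$, where $0<u<1$ and $N_0>0$. The symbol law on the finite constellation $\mathcal O$ has unit energy and is invariant under multiplication by $\mathrm i$, as for square QAM, 8-PSK and 16-PSK.

The smallest possible symbol error rate is attained by

$$\text{(IO)}\qquad X_{k\ell}^{\rm IO}=\arg\max_{a\in\mathcal O}\ \mathbb P(X_{k\ell}=a\mid Y,\hat H).$$

We study this problem as $M\to\infty$ with $K=\lfloor\beta M\rfloor$ and $T=\lfloor\tau M\rfloor$.

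For $u=0$ the slots separate, and the IO-LAMA algorithm of Jeon, Ghods, Maleki and Studer [1] applies to each of them. For $u>0$, a slot taken alone has additional noise of variance $\beta u$, which causes an error floor. Removing the floor requires learning the channel from the unknown data.

### A. Contributions

We introduce Bi-LAMA (bilinear large-MIMO approximate message passing) and prove the following results.

1. It decouples the system into additive white Gaussian noise (AWGN) channels, whose variance obeys a scalar state evolution (Theorem 1).
2. No algorithm built from finitely many matrix products and symmetric symbolwise polynomial maps does better (Theorem 3).
3. It solves (IO) asymptotically if its fixed point has no jump along a specified path and satisfies an explicit inequality there (Theorem 5).
4. These conditions hold for every load below the minimum recovery threshold of [1], on a range of $(u,\tau)$ that does not depend on $N_0$ (Theorem 6).

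The first two results hold for all parameters. To our knowledge, this is the first rigorous state evolution for extensive-rank factorization with a discrete factor, and the first efficient estimator of such a factor that is proved to be Bayes optimal.

### B. Relevant Prior Art

For a known channel, Tanaka [2] and Guo and Verdú [3] predicted the optimal performance by the replica method. The optimality argument in [1] matches the state evolution of IO-LAMA to that prediction. The replica formulas for mutual information and mean-squared error were later proved in [4], [5].

For an unknown channel, bilinear message passing was proposed in [6], [7] and applied to massive MIMO in [8]. Its analysis is heuristic, and Maillard et al. [9] found that it neglects correlations that matter at extensive rank. Spectral estimators are available for rotationally invariant priors [10]. Barbier et al. [11] review the discrete case and conjecture a phase diagram for its symmetric version.

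We use several existing ideas:

- The outer iteration has the form of orthogonal and vector AMP [12], [13].
- Least-squares matrix polynomials were used for denoising by Semerjian [14].
- Our graph expansion builds on [15], [16]. The principle that the nonlinear part of an entrywise map behaves like a fresh random matrix is familiar from [17].
- Theorem 3 is a matrix analogue of the lower bounds in [18].
- Langevin approximation of convex matrix models follows [19], [20].
- The area argument follows Montanari and Tse [21].

### C. Notation

We write $A^*$, $\|A\|$ and $\|A\|_F$ for the conjugate transpose, operator norm and Frobenius norm. Let $S$ be one symbol and let $Z\sim\mathcal{CN}(0,1)$ be independent of it. The posterior of $S$ given $S+\sigma Z=z$ is $f(\cdot\mid z,\sigma^2)$, and the minimum mean-squared error (MMSE) is $\Psi(\sigma^2)$. As in [1], the exact and minimum recovery thresholds are

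$$\beta^{\max}=\inf_{x>0}\frac{x}{\Psi(x)},\qquad \beta^{\min}=\inf_{x>0}\frac1{\Psi'(x)}.$$

For QPSK they are about $2.09$ and $1.48$. We have $\beta^{\max}>1$, because $\Psi(x)\le x/(1+x)$ and $\Psi(x)/x\to0$ as $x\to0$.

We use two standard identities [22], [23]. Suppose the data include $\sqrt\theta A$ in standard complex Gaussian noise.

- The $\theta$-derivative of the mutual information is the MMSE of $A$.
- The $\theta$-derivative of the MMSE of $B$ is $-2\mathbb E\|\mathrm{Cov}(B,A\mid\text{data})\|_F^2$.

Here covariances are taken in real coordinates. In particular, $\Psi'(x)\ge\Psi(x)^2/x^2$.

## II. Bi-LAMA: Detection with an Uncertain Channel

### A. The Bi-LAMA Algorithm

Every matrix index has a type: antenna, user or slot. Scale all matrices to have entries of order one, so that $\hat H$ enters as $\sqrt M\hat H$, and put $A\cdot B=AB/\sqrt M$. A *matrix polynomial* is a linear combination of such products of given matrices and their conjugate transposes. Index types must match, and the coefficients do not depend on $M$.

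The *Gaussian surrogate* with parameter $v\in(0,1]$ is our channel with $X=U+E$. Here $U$ and $E$ are independent, with i.i.d. $\mathcal{CN}(0,1-v)$ and $\mathcal{CN}(0,v)$ entries, and the receiver also knows $U$.

Fix $d\ge2$. Let $P_{d,v}$ be a matrix polynomial of degree at most $d$ that minimizes

$$\lim_{M\to\infty}\frac1{KT}\,\mathbb E\|X-P(Y,\hat H,U)\|_F^2$$

in the surrogate, and call the minimum $e_d(v)$. The coefficients solve a finite linear system whose entries are given by Wick's formula. Since $\hat H^*Y$ is correlated with $E$, we have $e_d(v)<v$.

Similarly, let $F_d(z,\sigma^2)$ be the least-squares estimator of $S$ from $z=S+\sigma Z$ among polynomials in $(z,\bar z)$ of degree at most $d$. Call its error $\Psi_d(\sigma^2)$. By uniqueness, $F_d(\mathrm iz,\sigma^2)=\mathrm iF_d(z,\sigma^2)$.

**Algorithm 1 (Bi-LAMA).** Start from $U^1=0$ and $v_1=1$. For $t=1,2,\dots$, set

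$$
\begin{aligned}
\frac1{\sigma_t^2}&=\frac1{e_d(v_t)}-\frac1{v_t}, &
Z^t&=\sigma_t^2\left(\frac{P_{d,v_t}(Y,\hat H,U^t)}{e_d(v_t)}-\frac{U^t}{v_t}\right),\\
\frac1{v_{t+1}}&=\frac1{\Psi_d(\sigma_t^2)}-\frac1{\sigma_t^2}, &
U^{t+1}&=v_{t+1}\left(\frac{F_d(Z^t,\sigma_t^2)}{\Psi_d(\sigma_t^2)}-\frac{Z^t}{\sigma_t^2}\right),
\end{aligned}
$$

with $F_d$ applied entrywise. Report $f(\cdot\mid Z^t_{k\ell},\sigma_t^2)$ as the posterior of $X_{k\ell}$.

All coefficients are computed in advance. For fixed $d$ and $t$, the cost is $O(M^3)$ per block. This is $O(M^2)$ per received vector, the same order as for IO-LAMA.

### B. Bi-LAMA Decouples the Coherence Block

The matrix $U^t$ is not Gaussian, and it depends on the channel and the noise. Nevertheless, the surrogate predicts its effect exactly.

**Theorem 1.** For all $\beta,\tau,u,N_0$ and fixed $d,t$, the pair $(X_{k\ell},Z^t_{k\ell})$ converges to $(S,S+\sigma_tZ)$ in distribution and in all moments. The pairs at finitely many distinct positions are asymptotically independent.

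The proof is in Appendices A and B.

## III. Optimality of Bi-LAMA

### A. Fixed Points of the State Evolution

Our analysis also uses a system in which each symbol is revealed independently with probability $\varepsilon\in[0,1)$. In that system the algorithm replaces $F_d$ by the true symbol at revealed positions, and replaces $\Psi_d$ by $(1-\varepsilon)\Psi_d$. Theorem 1 remains valid, with $Z$ also independent of whether the symbol is revealed.

Put $e(v)=\inf_d e_d(v)$ and

$$\Theta(v)=\left(\frac1{e(v)}-\frac1v\right)^{-1},\qquad V_\varepsilon(x)=\left(\frac1{(1-\varepsilon)\Psi(x)}-\frac1x\right)^{-1}.$$

**Lemma 2.** We have $N_0\le\Theta<\infty$. The function $\Theta$ is nondecreasing in $v$ and $N_0$, and right-continuous in $v$. As $d\to\infty$, $\sigma_t^2$ tends to $\bar\sigma_t^2$, where

$$\bar\sigma_1^2=\Theta(1),\qquad \bar\sigma_{t+1}^2=\Theta(V_\varepsilon(\bar\sigma_t^2)).$$

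This sequence decreases to the largest solution $\sigma_*^2$ of

$$\sigma^2=\Theta(V_\varepsilon(\sigma^2)).\tag{1}$$

Both $\sigma_*^2$ and $v_*=V_\varepsilon(\sigma_*^2)$ are nondecreasing in $N_0$ and nonincreasing in $\varepsilon$.

The proof is in Appendix C. When $H$ is known, $\Theta$ becomes the positive solution $\Theta_0$ of the Tse–Hanly equation [24],

$$\Theta_0=N_0+\beta\,\frac{v\,\Theta_0}{v+\Theta_0}.\tag{2}$$

For $\varepsilon=0$, equation (1) then reduces to $\sigma^2=N_0+\beta\Psi(\sigma^2)$, the fixed-point equation of [1].

### B. Optimality Among Matrix Algorithms

**Definition 1.** A *matrix algorithm* starts from $(Y,\hat H)$ and performs a finite sequence of operations that does not depend on $M$. Each operation is one of the following:

- a matrix polynomial in previously computed matrices;
- an entrywise polynomial $\phi$ in previously computed $K\times T$ matrices and their conjugates, satisfying $\phi(\mathrm iz)=\mathrm i\phi(z)$.

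This class allows arbitrary memory, damping and Onsager corrections with deterministic coefficients. It contains Bi-LAMA.

**Theorem 3.** Let $\varepsilon=0$, and let $A_1,\dots,A_m$ be $K\times T$ outputs of a matrix algorithm with $t-1$ entrywise operations. Then $(X_{11},(A_j)_{11})_{j\le m}$ converges in distribution to $(S,A)$, where $A$ is a randomized function of $S+\bar\sigma_tZ$.

Thus no matrix algorithm produces a channel better than AWGN with variance $\sigma_*^2$, which Bi-LAMA approaches. The proof is in Appendix C.

### C. Optimality Conditions

We now compare Bi-LAMA with all detectors. The first step is to show that matrix polynomials are Bayes optimal in the surrogate. Its posterior is not log-concave, but under the following condition it is exponentially close to a measure that is.

**Lemma 4.** Suppose that

$$\kappa:=\frac{uv(1+\sqrt\tau)^2}{N_0}<1.\tag{3}$$

In the surrogate with data $D=(Y,\hat H,U)$, the following hold.

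(a) For every $\delta>0$, each of $\mathbb E[X\mid D]$ and $\mathbb E[HX\mid D]$ is within $\delta M^2$ of a matrix polynomial in $D$, in mean squared Frobenius norm, for large $M$. In particular, $e(v)$ is the limiting MMSE per symbol.

(b) Outside an event of exponentially small probability,

$$\|\mathrm{Cov}((X,HX)\mid D)\|=O(1),\qquad \|\mathrm{Cov}(X\mid D)\|\le\frac{v}{2(1-\kappa)}+o(1).$$

These bounds are locally uniform in $(N_0,v)$.

The proof is in Appendix D.

**Definition 2.** The *path through $N_0$* first lowers the noise variance from $\infty$ to $N_0$ with $\varepsilon=0$. It then raises $\varepsilon$ through $[0,1)$ at noise variance $N_0$.

**Theorem 5.** Suppose that, along the path through $N_0$,

1. $\sigma_*^2$ is continuous, and
2. inequality (3) holds with $v=v_*$ and the current noise variance.

Then, at noise variance $N_0$ and with no symbols revealed,

$$\lim_{t\to\infty}\lim_{d\to\infty}\lim_{M\to\infty}\mathbb E\,\mathrm{KL}\Big(\mathbb P(X_{11}=\cdot\mid Y,\hat H)\ \Big\|\ f(\cdot\mid Z^t_{11},\sigma_t^2)\Big)=0.$$

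Consequently, the IO symbol error rate converges to that of the channel $S+\sigma_*Z$, and Bi-LAMA attains it to any prescribed accuracy.

The proof, in Appendix E, does not use the replica method. The first condition plays the role of fixed-point uniqueness in [1]. For the second, note that

$$V_\varepsilon(x)\le \frac{x}{\beta^{\max}-1}.\tag{4}$$

It therefore holds wherever $u(1+\sqrt\tau)^2<(\beta^{\max}-1)N_0/\sigma_*^2$.

### D. Optimality Below the Minimum Recovery Threshold

**Theorem 6.** For every symbol law as above and every $\beta<\beta^{\min}$, there are constants $c,C_0>0$ with the following property. If

$$u(1+\tau)\le c\qquad\text{and}\qquad\min\{\beta/\tau,\ u/N_0\}\le c,$$

then (1) has a unique solution at every point of the path through $N_0$. Moreover, $\sigma_*^2\le C_0N_0$, and the conclusions of Theorem 5 hold.

The proof is in Appendix F. In particular, if $\tau\ge\beta/c$ and $u\le c/(1+\tau)$, then Bi-LAMA is IO at **every** noise level. This includes $N_0\ll u$, where slotwise detectors have an error floor while the error rate of Bi-LAMA decays exponentially in $1/N_0$.

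## IV. Conclusions

Scalar decoupling and efficient IO detection both extend to an uncertain channel with coherence time proportional to the system size. The state evolution and the optimality among matrix algorithms hold for all parameters. Optimality among all detectors is proved under the conditions of Theorem 5.

We have not determined whether condition (3) can be removed. We also have no closed form for $\Theta$, no bound on the degree needed for a given accuracy, and no numerical value for $c$.

## Appendix A: A Calculus for Matrix Products and Entrywise Maps

For indices $i,j$ of different types, let $\omega_{ij}$ collect the scaled model variables at that position, including the indicator that a symbol is revealed. These vectors are independent. Their coordinates are Gaussian or finite-valued, so polynomials of bounded degree in them have comparable $L^p$ norms.

Call a matrix $A$ *negligible* if $\mathbb E\|A\|_F^2=O(M^{1+\delta})$ for every $\delta>0$. Write $A\simeq B$ if $A-B$ is negligible.

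A *shape* is a graph with typed vertices and two ordered roots. Each edge is labeled by a mean-zero polynomial in the corresponding $\omega$. Shapes are generated by three rules:

- A single edge is *prime*.
- A series connection of at least two primes is *composite*.
- A parallel connection of at least two pieces is *prime*, provided that at most one piece is a single edge and the others are composite.

Every vertex lies on a path between the roots. No internal vertex separates the roots of a prime. The internal vertices of a composite form a connected graph.

For a shape $\alpha$ with $k$ internal vertices, define

$$W_\alpha(i,j)=M^{-k/2}\sum\ \prod_{\text{edges}}\text{label}.$$

The sum runs over injective, type-preserving assignments of indices that send the roots to $i,j$. Diagonal entries, if any, are zero.

**Lemma 7.**

(a) At a fixed position, $\omega_{ij}$ and the $W_\alpha(i,j)$ converge jointly, in moments and in distribution, to variables $\omega$ and $w_\alpha$, called *limit entries*. The composite $w_\alpha$ are jointly centered Gaussian and independent of $\omega$. The prime $w_\alpha$ are orthogonal to these Gaussians and to constants. Distinct positions of a $K\times T$ matrix are asymptotically independent.

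(b) A linear combination of shape matrices whose limit entry is zero is negligible.

(c) $\|W_\alpha\|=O(M^{1/2+\delta})$ in every $L^p$, for every $\delta>0$.

*Proof.* Expand a mixed moment. In a nonzero term every edge occurs at least twice, so every summed index other than a root index occurs in at least two factors. The leading terms therefore match the internal vertices in pairs.

The edges at a vertex must coincide with those at its partner. Hence connected components of the interiors are matched isomorphically, with the same roots. This is Wick's formula for the composites. Pieces of the same shape cannot be matched to each other. A prime limit entry is thus the Wick product of its composite pieces, multiplied by its root-edge label if it has one. Comparing second moments shows that $W_\alpha(i,j)$ differs from this same polynomial in its pieces by $o(1)$ in $L^2$. This proves (a).

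Two shape entries are uncorrelated unless their rooted graphs are isomorphic. In that case their covariance equals its limit plus $O(1/M)$. This proves (b).

For (c) we use the argument of [16]. Expand $\mathbb E\operatorname{tr}(W_\alpha W_\alpha^*)^q$ into $2q$ consecutive copies of $\alpha$. Every index occurs in at least two copies. Charge it to the first and the last of them.

In any copy other than the two end copies, one root also occurs earlier and the other also occurs later. A path between the roots must contain an index that occurs both earlier and later, since otherwise one of its edges occurs only once. Such a copy receives at most $k+1$ charges, and each end copy receives at most $k+2$. There are thus at most $q(k+1)+1$ distinct indices, and the trace is $O(M^{q+1})$. ∎

Part (c) shows that negligible errors stay negligible under the product $A\cdot B$. They also stay negligible under entrywise products of $K\times T$ matrices, because their entries are identically distributed polynomials of bounded degree.

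**Lemma 8.**

(a) Up to a negligible error, the entrywise product of two $K\times T$ shape matrices is a linear combination of shape matrices and the all-ones matrix.

(b) For primes $\alpha,\gamma_1,\dots,\gamma_r$ with matching types,

$$W_\alpha\cdot W_{\gamma_1\cdots\gamma_r}\simeq W_{\alpha\gamma_1\cdots\gamma_r}+c(\alpha,\gamma_1)\,W_{\gamma_2\cdots\gamma_r}.$$

Juxtaposition denotes series connection, and the empty word stands for $\sqrt M I$. The constant is

$$c(\alpha,\gamma_1)=\lim_{M\to\infty}\frac1M\sum_j\mathbb E\,W_\alpha(i,j)W_{\gamma_1}(j,i),$$

interpreted as zero if the outer types differ.

*Proof.* Split each product according to which further vertices of the two shapes receive the same index. Call those vertices *merged*. Where two edges coincide, write the product of their labels as its mean plus a centered label. Call a summed vertex *dead* if no labeled edge remains at it, and call all other vertices *live*.

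A dead vertex contributes $O(M)$. By orthogonality, $k$ live summed vertices together contribute $O(M^{k/2})$ in $L^2$. Relative to an entry of order one, each live merged vertex therefore costs a factor $M^{-1/2}$. In a matrix product, a dead junction vertex gains a factor $M^{1/2}$. In either shape, every neighbor of a dead vertex is shared by both shapes.

In (a), only terms in which all merged vertices are dead survive. These terms remove entire parallel pieces, leaving a shape or no edges.

In (b), let $j$ be the junction and let $i,i'$ be the outer roots. First assume $i\ne i'$. The term without merges is $W_{\alpha\gamma_1\cdots\gamma_r}$.

Suppose that $j$ is live. A surviving term then has no live merged vertex. It has no dead one either, since a path in $\alpha$ from that vertex to $i$ avoiding $j$ would contain a live merged vertex.

Suppose that $j$ is dead. Every path in $\alpha$ from $j$ to $i$ contains a live merged vertex, and a surviving term has only one such vertex. Since $\alpha$ is prime, this vertex is $i$, and all other vertices of $\alpha$ are dead. The partner of $i$ in the second shape is a cut vertex. The part before that cut vertex is isomorphic to $\alpha$ reversed, so it is $\gamma_1$. Summing over these isomorphisms gives the second term.

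On the diagonal, entries of order one are negligible. The only larger terms cancel both shapes completely. They require $r=1$ and sum to $c(\alpha,\gamma_1)\sqrt M+o(1)$. ∎

Call a matrix *prime* if it is a linear combination of prime shape matrices, up to a negligible error. Define *composite* matrices in the same way.

**Lemma 9.** Let $A_1,\dots,A_m$ be prime matrices of types $M\times K$, $K\times T$ or $M\times T$, with limit entries $a_i$. Let $Q$ be a matrix polynomial in them of type $K\times T$ or $M\times T$. Then

$$Q\simeq\sum_i c_iA_i+G,$$

where $G$ is composite. The $c_i$ and the variance of the limit entry of $G$ depend on the $A_i$ only through the covariances $\mathbb E\,a_i\bar a_j$ between matrices of the same type.

*Proof.* Apply Lemma 8(b) repeatedly and extend it by linearity. This expands $Q$ into series words, with coefficients determined by the covariances. Isomorphisms preserve the decomposition of a word into primes. Words of different lengths or types are therefore orthogonal. For words of equal length and type, the covariance is the product of the covariances of their letters and fixed dimension ratios. ∎

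## Appendix B: Proof of Theorem 1

We allow any $\varepsilon\in[0,1)$. We show by induction that $U^t$ is prime and that its limit entry $u_t$ satisfies

$$\mathbb E|u_t|^2=\mathbb E\,S\bar u_t=1-v_t.\tag{5}$$

This holds for $t=1$.

*Matrix step.* Work first in the surrogate, with the limiting inner product $\lim\mathbb E\operatorname{tr}(AB^*)/KT$. Write $v=v_t$ and $e=e_d(v)$. The matrix $P-U$ is the projection of $E$ onto a space containing $U$. It is thus orthogonal to $U$, and its squared norm and its inner product with $E$ both equal $v-e$. Hence

$$Z^t-X=\frac{v}{v-e}(P-U)-E$$

is orthogonal to $U$ and $E$, and has squared norm $ve/(v-e)=\sigma_t^2$. Its prime part therefore vanishes.

In the actual system, $\sqrt M\hat H$, $\sqrt M\tilde H$, $N$, $X$ and $U^t$ are prime. By (5), they have the same covariances as in the surrogate. Lemma 9 shows that $Z^t-X$ is composite with variance $\sigma_t^2$. By Lemma 7, its limit entry is Gaussian and independent of $\omega$.

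Multiplying $X$ and $N$ by $\mathrm i$ preserves their law and multiplies every iterate by $\mathrm i$. The Gaussian is therefore circular. This proves the assertion at time $t$.

*Scalar step.* Put $\sigma=\sigma_t$, $z=S+\sigma Z$, $v'=v_{t+1}$ and $\psi=(1-\varepsilon)\Psi_d(\sigma^2)$. Let $F$ be the scalar estimate. It is the projection of $S$ onto a space containing $z$, so

$$\mathbb E[(S-F)\,\sigma\bar Z]=-\psi.$$

The new error is

$$w:=S-u_{t+1}=v'\left(\frac{S-F}{\psi}+\frac Z\sigma\right).\tag{6}$$

Direct calculation gives $\mathbb E|w|^2=v'$ and $\mathbb E\,w\bar Z=0$. Thus $u_{t+1}$ is orthogonal to $Z$. It is also orthogonal to $S-F$, and hence to $w$. This proves (5) at time $t+1$.

By symmetry, $u_{t+1}$ is orthogonal to $1$ and $\bar Z$. Every composite limit entry is a linear combination of $Z$, $\bar Z$ and a centered Gaussian independent of $(\omega,Z)$. So $u_{t+1}$ is orthogonal to all composite limit entries. Lemmas 8(a) and 7(b) show that $U^{t+1}$ is prime. ∎

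## Appendix C: Proofs of Lemma 2 and Theorem 3

We use the following *averaging principle*. In the surrogate, let $Q$ be a matrix polynomial in $D=(Y,\hat H,U)$ and additional independent matrices with i.i.d. circular Gaussian entries. By Wick's formula, $\mathbb E[Q\mid D]$ is a polynomial in $D$ whose coefficients are products of normalized traces and convergent dimension factors. These traces converge to constants in every $L^p$. Hence $\mathbb E[Q\mid D]$ differs from a matrix polynomial in $D$ by $o(M^2)$ in mean squared Frobenius norm.

Suppose such a $Q$ has limit entry $aX_{11}+g$, with $g$ composite and $a\ne0$. Combining it linearly with $U$ gives error $(1/v+|a|^2/\mathbb E|g|^2)^{-1}$. Averaging cannot increase this error. Therefore

$$\mathbb E|g|^2\ge|a|^2\,\Theta(v).\tag{7}$$

*Proof of Lemma 2.* Revealing $H$ and all other symbols gives $\Theta\ge N_0$. Finiteness follows from $e_d(v)<v$.

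Using additional Gaussian matrices, one can simulate a surrogate with larger $v$ or $N_0$. Apply the matrix step of Algorithm 1 to the simulated data. Its output is $X$ plus a composite matrix, so (7) proves monotonicity of $\Theta$.

Each $e_d$ is an infimum of continuous functions, and so is $e$. Thus $\Theta$ is upper semicontinuous, and hence right-continuous. The function $V_\varepsilon$ is continuous and at most one. It is nondecreasing because $\Psi'\ge\Psi^2/x^2$.

Polynomials are dense in $L^2$ of a finite Gaussian mixture, so $\Psi_d\downarrow\Psi$. Both variance updates in Algorithm 1 are therefore upper semicontinuous maps $\varphi_d$ that decrease to a nondecreasing map $\varphi$. If $x_d\ge x$ and $x_d\to x$, then for each fixed $d_0$,

$$\varphi(x)\le\varphi_d(x_d),\qquad\limsup_d\varphi_d(x_d)\le\varphi_{d_0}(x).$$

Letting $d_0\to\infty$ and using induction gives $\sigma_t^2\to\bar\sigma_t^2$. The remaining claims follow from monotonicity and right-continuity. ∎

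*Proof of Theorem 3.* Put $\bar v_1=1$ and $\bar v_{t+1}=V_0(\bar\sigma_t^2)$. We maintain the following description after $t-1$ entrywise operations.

- Every computed matrix is a matrix polynomial in $Y$, $\hat H$ and computed prime $K\times T$ matrices $U_1,\dots,U_{t-1}$.
- The linear MMSE of $S$ from their limit entries $y_i$ is at least $\bar v_t$.
- Each $y_i$ is a function of limit entries $r_j=a_jS+g_j$ of such polynomials, where the $g_j$ are composite.

By Lemma 9, any $K\times T$ polynomial has a limit entry of the form $aS+g$ after a linear combination of the $y_i$ is subtracted. Enlarge the list $(r_j)$ accordingly, so that all entries under consideration are functions of it. The $g_j$ are independent of $S$, and jointly circular by symmetry.

Now replace $(X,U_1,\dots,U_{t-1})$ by Gaussian matrices with the same covariances. The $U_i$ become linear combinations of the best linear predictor of $X$ and of independent noise matrices. Lemma 9 and (7) show that every linear combination $aS+g$ of the $r_j$ satisfies $\mathbb E|g|^2\ge|a|^2\bar\sigma_t^2$. Hence $(r_j)$ is either independent of $S$ or has a linear sufficient statistic $S+\sigma Z$ with $\sigma\ge\bar\sigma_t$. This is the assertion at time $t$.

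Consider one more entrywise operation, with limit entry $\phi$. By symmetry, $\phi$ has mean zero and is orthogonal to the $\bar g_j$. Its projection onto the composite limit entries is therefore some $\sum c_jg_j$. Then $y_t=\phi-\sum c_jr_j$ is the limit entry of a computable prime matrix $U_t$.

Any linear combination $y$ of $y_1,\dots,y_t$ is a function of $(r_j)$ that is orthogonal to $Z$. Form $w$ as in (6), using the exact posterior mean. Sufficiency gives $\mathbb E\,w\bar y=0$, while $\mathbb E\,w\bar S=\mathbb E|w|^2=V_0(\sigma^2)$. By Cauchy–Schwarz,

$$\mathbb E|S-y|^2\ge V_0(\sigma^2)\ge\bar v_{t+1}.$$

If $(r_j)$ is independent of $S$, the error is at least one. This completes the induction. ∎

## Appendix D: Proof of Lemma 4

Use the standardized variables $a=\sqrt{M/u}\,(H-\hat H)$ and $b=(X-U)/\sqrt v$. The posterior $\pi$ has potential

$$\|a\|_F^2+\|b\|_F^2+\|Y-HX\|_F^2/N_0.$$

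*Step 1: a convex replacement.* Put $\rho=(1+\zeta)\sqrt{N_0M}(1+\sqrt\tau)$, with $\zeta>0$ small enough that $\kappa'=(1+\zeta)^2\kappa<1$. Define

$$L(R)=\max_{\|\Lambda\|\le\rho}\big\{2\operatorname{Re}\operatorname{tr}(\Lambda^*R)-\|\Lambda\|_F^2\big\}.$$

The maximizer $\Lambda(R)$ clips the singular values of $R$ at $\rho$. In particular, $L(R)=\|R\|_F^2$ when $\|R\|\le\rho$. Let $\tilde\pi$ have potential

$$\mathcal V=\|a\|_F^2+\|b\|_F^2+L(Y-HX)/N_0.$$

For fixed $\Lambda$, the term that is bilinear in $(a,b)$ has absolute value at most

$$2\sqrt{uv/M}\,\frac{\rho}{N_0}\,\|a\|_F\|b\|_F=2\sqrt{\kappa'}\,\|a\|_F\|b\|_F.$$

A maximum of convex functions is convex. Hence both

$$\mathcal V-(1-\sqrt{\kappa'})(\|a\|_F^2+\|b\|_F^2)\qquad\text{and}\qquad\mathcal V-(1-\kappa')\|b\|_F^2$$

are convex. The Brascamp–Lieb and Prékopa inequalities [25] give $\tilde\pi$ a dimension-free Poincaré inequality, together with

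$$\mathrm{Cov}_{\tilde\pi}(X)\preceq\frac{v}{2(1-\kappa')}I.\tag{8}$$

*Step 2: the two measures are close.* Let $\Omega=\{\|Y-HX\|\le\rho\}$. The measures $\pi$ and $\tilde\pi$ have the same conditional law $\pi_\Omega$ on $\Omega$. Put

$$\chi=\min\{1,(\rho-\|Y-HX\|)_+\}.$$

Apply the Poincaré inequality to $\chi$ and divide by $\tilde\pi(\Omega)$. This gives

$$\mathbb E_{\pi_\Omega}\chi^2-\tilde\pi(\Omega)\le C\,\mathbb E_{\pi_\Omega}|\nabla\chi|^2.$$

Averaged over $D$, the residual $Y-HX$ of a posterior sample has the law of $N$. The event $\|N\|>\rho-1$ has exponentially small probability. Moreover, $|\nabla\chi|\le C(\|H\|+\|X\|/\sqrt M)$, and $\nabla\chi$ vanishes when the residual has norm below $\rho-1$.

By Markov's inequality, outside an exponentially unlikely set of data, $1-\pi(\Omega)$, $1-\mathbb E_{\pi_\Omega}\chi^2$ and $\mathbb E_{\pi_\Omega}|\nabla\chi|^2$ are exponentially small. So is $1-\tilde\pi(\Omega)$, and so is the total variation distance between $\pi$ and $\tilde\pi$. From now on we also restrict to data with $\|Y\|+\|U\|+\sqrt M\|\hat H\|\le C\sqrt M$.

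*Step 3: operator norms.* Put $z=(a,b)$ and $\|z\|=\max(\|a\|,\|b\|)$. Run the Langevin diffusion

$$dz_s=-\nabla\mathcal V(z_s)\,ds+\sqrt2\,dB_s,\qquad z_0=0.$$

With $\Lambda=\Lambda(Y-HX)$,

$$\tfrac12\nabla\mathcal V=z-N_0^{-1}\big(\sqrt{u/M}\,\Lambda X^*,\ \sqrt v\,H^*\Lambda\big).$$

The subtracted term has operator norm at most $\sqrt{\kappa'}\|z\|+C\sqrt M$. Since $\kappa'<1$, variation of constants gives

$$\sup_s\,(\mathbb E\|z_s\|^p)^{1/p}\le C_p\sqrt M.\tag{9}$$

Letting $s\to\infty$ gives the same bound under $\tilde\pi$.

The Poincaré inequality now bounds the covariance of $(X,HX)$ under $\tilde\pi$. Moments under $\pi$ are polynomially bounded on average over $D$. By Step 2, the means and covariances under the two measures therefore differ by exponentially small amounts, outside an exponentially unlikely event. Together with (8) and $\zeta\downarrow0$, this proves (b).

*Step 4: polynomial approximation.* Couple $z_s$ to a stationary solution driven by the same Brownian motion. By strong convexity, their mean squared distance is at most $Ce^{-c's}M^2$. Using (9), we can fix $s$ independently of $M$ so that the means of $X$ and $HX$ at time $s$ approximate their posterior means to the required accuracy.

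Outside an exponentially unlikely event, the diffusion and its Euler scheme stay in the set $\{\|z\|\le C_s\sqrt M\}$ up to time $s$. On this set the drift has a Frobenius Lipschitz constant independent of $M$. A number of Euler steps independent of $M$ therefore suffices.

The only nonpolynomial operation in this scheme is

$$\Lambda(R)=R\min\{1,\rho(R^*R)^{-1/2}\}.$$

By the Weierstrass theorem, it can be approximated uniformly by a matrix polynomial on the relevant bounded set. The output is then a matrix polynomial in $D$ and finitely many independent Gaussian increments. The averaging principle of Appendix C removes the increments. All discarded events contribute $o(1)$, because the relevant moments grow at most polynomially. This proves (a). ∎

## Appendix E: Proof of Theorem 5

Let $\lambda$ be the inverse noise variance along the path, and put $\lambda_0=1/N_0$. Write $\mathsf H$ for Shannon entropy.

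*Step 1: a potential for the surrogate.* In the surrogate, put

$$j_M(\lambda,v)=\frac1{KT}I(H,X;Y\mid\hat H,U).$$

Then $\partial_\lambda j_M$ is the MMSE of $HX$ divided by $KT$. Knowing $U$ is equivalent to observing $X$ in Gaussian noise at signal-to-noise ratio $1/v-1$. Hence

$$\partial_vj_M=\frac{v-\mathrm{mmse}_M}{v^2}\in[0,\lambda],$$

where $\mathrm{mmse}_M$ is the MMSE per symbol.

In the region (3), both derivatives converge by Lemma 4(a). By Lemma 4(b) and the identities in Section I-C, they are locally Lipschitz, uniformly in $M$. Since $j_M(0,v)=0$, the functions $j_M$ converge to a function $j$. It is $C^1$ for $\lambda,v>0$, continuous up to $\lambda=0$ and $v=0$, and satisfies

$$\partial_vj=\frac1{v+\Theta(v)}.\tag{10}$$

*Step 2: the area under the algorithm's error curves.* Define

$$\Phi(\lambda,\varepsilon,v,s)=j(\lambda,v)-\log(1+vs)+\mathsf H(S)-(1-\varepsilon)\mathsf H(S\mid\sqrt sS+Z).$$

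At $(v,s)=(v_*,\sigma_*^{-2})$, equations (1) and (10) give $\partial_v\Phi=\partial_s\Phi=0$. Along the path, $v_*$ and $\sigma_*$ are continuous and monotone, so the chain rule for continuous functions of bounded variation applies.

At the start of the path, $s\le\lambda\to0$ and $\Phi\to0$. At its end, $v_*\to0$ and $s\le\lambda_0$. Writing

$$m_*(\lambda)=\partial_\lambda j(\lambda,v_*),\qquad h_*(\varepsilon)=\mathsf H(S\mid S+\sigma_*Z),$$

we obtain

$$\int_0^{\lambda_0}m_*\,d\lambda+\int_0^1h_*\,d\varepsilon=j(\lambda_0,0)+\mathsf H(S).\tag{11}$$

*Step 3: the area under the optimal curves.* In the actual system, let $m_M(\lambda)$ be the MMSE of $HX$ divided by $KT$. Let $h_M(\varepsilon)$ be the entropy of $X_{11}$ given $Y$, $\hat H$ and the revealed symbols at all other positions.

Along the two legs of the path, these are the derivatives of $I(H,X;Y,\text{revealed symbols}\mid\hat H)/KT$. Therefore

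$$\int_0^{\lambda_0}m_M\,d\lambda+\int_0^1h_M\,d\varepsilon=\frac M{KT}\,\mathbb E\log\det\Big(I+\frac{\lambda_0u}{M}XX^*\Big)+\mathsf H(S).\tag{12}$$

By the Marchenko–Pastur theorem, the determinant term has the same limit as for Gaussian $X$, namely $j(\lambda_0,0)$. So (12) converges to (11).

*Step 4: comparison.* By (5) and Lemma 9, a matrix polynomial in $(Y,\hat H,U^t)$ estimates $HX$ with the same limiting error as in the surrogate with parameter $v_t$. Let $d\to\infty$ and then $t\to\infty$. Lemmas 2 and 4 give

$$\limsup_M m_M(\lambda)\le m_*(\lambda).$$

Given that $X_{11}$ is not revealed, $h_M(\varepsilon)$ is at most the expected logarithmic loss of $f(\cdot\mid Z^t_{11},\sigma_t^2)$. Theorem 1 and Lemma 2 thus give

$$\limsup_M h_M(\varepsilon)\le h_*(\varepsilon).$$

All these functions are bounded, and the total areas agree in the limit. It follows that $h_M\to h_*$ in $L^1[0,1]$.

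Since $h_M$ is nonincreasing,

$$\liminf_Mh_M(0)\ge\frac1\delta\int_0^\delta h_*\,d\varepsilon$$

for every $\delta>0$. Continuity of $h_*$ now gives $h_M(0)\to h_*(0)$.

Finally, the expected divergence in the theorem equals

$$\mathbb E[-\log f(X_{11}\mid Z^t_{11},\sigma_t^2)]-h_M(0).$$

It converges to $\mathsf H(S\mid S+\sigma_tZ)-h_*(0)$, which vanishes in the stated order of limits. Pinsker's inequality and Theorem 1 give the statement about error rates. ∎

## Appendix F: Proof of Theorem 6

The hypotheses remain true when $N_0$ increases, so we may work at an arbitrary point of the path. Constants below depend only on $\beta$ and the symbol law. We write $o_c(1)$ for a quantity that tends to zero as $c\to0$, uniformly in all other parameters, after $M\to\infty$. Put

$$\nu=N_0+v,\qquad g=\frac1{v+\Theta},\qquad g_0=\frac1{v+\Theta_0}.$$

By (2), $g_0$ is comparable to $1/\nu$.

*Step 1: $\Theta$ is close to $\Theta_0$.* In the surrogate, put

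$$B=HE+N,\qquad Q_0=H^*(vHH^*+N_0I)^{-1}B.$$

Then $\mathbb E[E\mid D,H]=vQ_0$, and the limiting error with known $H$ is $v-v^2g_0$. Also $e(v)=v-v^2g$. By orthogonality, every matrix polynomial $Q$ in $D$ satisfies

$$0\le g_0-g\le\limsup_M\frac1{KT}\mathbb E\|Q-Q_0\|_F^2.\tag{13}$$

We construct $H'$ and $B'$ from $D$ such that $\|H'-H\|=o_c(1)$ with exponentially high probability, and $\mathbb E\|B'-B\|_F^2=o_c(1)\,\nu KT$.

- If $u\le\sqrt c\,\nu$, take $H'=\hat H$ and $B'=Y-\hat HU$. The two errors are $O(\sqrt u)$ and at most $uKT$.
- Otherwise, $\nu<\sqrt c$ and $u/N_0>c$, so $\beta/\tau\le c$. Put $U^+=U^*(UU^*)^{-1}$, and take $H'=YU^+$ and $B'=Y(I-U^+U)$. Then $H'-H=BU^+$ has norm $O(\sqrt\nu)$. The error $B'-B=-BU^+U$ carries a fraction $K/T$ of the expected energy of $B$.

Now take

$$Q=H'^*\big(vH'H'^*+(N_0+\zeta\nu)I\big)^{-1}B'.$$

For fixed $\zeta>0$, all inverted matrices are well conditioned, so $Q$ can be approximated by matrix polynomials. Replacing $(H',B')$ by $(H,B)$ changes $Q$ by $o_c(1)/\nu$ in mean square per entry. Removing $\zeta$ then changes it by at most

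$$\frac1\nu\int_{x>0}\max(x,1)\left(\frac{\zeta}{\min(x,1)+\zeta}\right)^2d\mu(x),$$

where $\mu$ is the limiting spectral law of $H^*H$. The integral vanishes as $\zeta\to0$. Thus (13) gives

$$g_0-g=o_c(1)/\nu,\qquad \Theta-\Theta_0=o_c(1)\,\nu.\tag{14}$$

*Step 2: location of the fixed points.* Let $x=\Theta(v)$ and $v=V_\varepsilon(x)$. By (4) and $x\ge N_0$, we have $\nu\le Cx$. Equations (2) and (14) imply

$$(1-o_c(1))x\le N_0+\beta\frac{vx}{v+x}\le N_0+\beta\Psi(x)\le N_0+\frac{\beta}{\beta^{\min}}x.$$

Every fixed point therefore satisfies $x\le C_0N_0$.

For $x\le2C_0N_0$, inequality (4) gives $V_\varepsilon(x)\le C_1N_0$. Throughout the range $v\le C_1N_0$, we have $\kappa\le2C_1c$. For small $c$, this proves the second condition of Theorem 5.

*Step 3: the slope of $\Theta$.* Assume $v\le C_1N_0$. In real coordinates, define

$$J=\frac1v\Big(I-\frac2v\mathrm{Cov}(X\mid D)\Big),$$

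and let $\langle\cdot\rangle$ denote the normalized trace. Put $g_M=\mathbb E\langle J\rangle$, so that $g_M\to g$ by Lemma 4(a). The covariance identity in Section I-C gives

$$g_M'(v)=-\mathbb E\langle J^2\rangle.$$

Define $J_H$ in the same way, conditioning also on $H$. It acts on each slot as $H^*H(N_0I+vH^*H)^{-1}$. Thus $\mathbb E\langle J_H\rangle\to g_0$ and $\mathbb E\langle J_H^2\rangle\to-g_0'$.

By the law of total covariance,

$$R:=\mathbb E[J_H\mid D]-J\succeq0.$$

Equation (14) gives $\mathbb E\langle R\rangle=o_c(1)/N_0$. Outside an exponentially unlikely event, Lemma 4(b) gives

$$J\succeq-\Big(\frac{\kappa}{v(1-\kappa)}+o(1)\Big)I,$$

and hence $\|R\|\le C/N_0$. It follows that $\mathbb E\langle R^2\rangle=o_c(1)/N_0^2$. Jensen's inequality and the triangle inequality then give

$$\mathbb E\langle J^2\rangle\le\mathbb E\langle J_H^2\rangle+o_c(1)/N_0^2.$$

Integrate in $v$ and let $M\to\infty$. Since $\Theta=1/g-v$ and $g$ is comparable to $1/N_0$, the function $\Theta$ is Lipschitz on this range and satisfies

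$$\Theta'\le\Theta_0'+o_c(1)\quad\text{almost everywhere}.\tag{15}$$

*Step 4: uniqueness.* At a fixed point, put $a=v/(v+x)$ and $a_0=v/(v+\Theta_0(v))$. By (14), $a_0=a+o_c(1)$. Differentiating (2) and the definition of $V_\varepsilon$ gives

$$\Theta_0'=\frac{\beta(1-a_0)^2}{1-\beta a_0^2},\qquad V_\varepsilon'=\frac{(1-\varepsilon)\Psi'(x)-a^2}{(1-a)^2}.$$

We have $a\le1/\beta^{\max}$. Since $V_\varepsilon'\ge0$, we also have $\beta a^2\le\beta/\beta^{\min}$. Both derivatives are therefore bounded, and

$$\Theta_0'V_\varepsilon'=\frac{\beta(1-\varepsilon)\Psi'(x)-\beta a^2}{1-\beta a^2}+o_c(1)\le\frac\beta{\beta^{\min}}+o_c(1).$$

By (15), for small $c$ the continuous function $x\mapsto\Theta(V_\varepsilon(x))-x$ is strictly decreasing near each of its zeros in $(0,2C_0N_0)$. It therefore has only one zero.

Step 1 of Appendix E shows that $\Theta$ is jointly continuous in $(N_0,v)$ on this range. The unique zero lies in $[N_0,C_0N_0]$, so it depends continuously on $(N_0,\varepsilon)$. This proves the first condition of Theorem 5. ∎

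## References

[1] C. Jeon, R. Ghods, A. Maleki, and C. Studer, "Optimality of large MIMO detection via approximate message passing," *Proc. IEEE ISIT*, 2015, arXiv:1510.06095.

[2] T. Tanaka, "A statistical-mechanics approach to large-system analysis of CDMA multiuser detectors," *IEEE Trans. Inf. Theory*, 2002.

[3] D. Guo and S. Verdú, "Randomly spread CDMA: Asymptotics via statistical physics," *IEEE Trans. Inf. Theory*, 2005.

[4] G. Reeves and H. D. Pfister, "The replica-symmetric prediction for random linear estimation with Gaussian matrices is exact," *IEEE Trans. Inf. Theory*, 2019.

[5] J. Barbier, N. Macris, M. Dia, and F. Krzakala, "Mutual information and optimality of approximate message-passing in random linear estimation," arXiv:1701.05823.

[6] J. T. Parker, P. Schniter, and V. Cevher, "Bilinear generalized approximate message passing," Parts I and II, *IEEE Trans. Signal Process.*, 2014.

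[7] Y. Kabashima, F. Krzakala, M. Mézard, A. Sakata, and L. Zdeborová, "Phase transitions and sample complexity in Bayes-optimal matrix factorization," *IEEE Trans. Inf. Theory*, 2016.

[8] C.-K. Wen, C.-J. Wang, S. Jin, K.-K. Wong, and P. Ting, "Bayes-optimal joint channel-and-data estimation for massive MIMO with low-precision ADCs," arXiv:1507.07766.

[9] A. Maillard, F. Krzakala, M. Mézard, and L. Zdeborová, "Perturbative construction of mean-field equations in extensive-rank matrix factorization and denoising," arXiv:2110.08775.

[10] F. Pourkamali and N. Macris, "Bayesian extensive-rank matrix factorization with rotational invariant priors," arXiv:2306.04592.

[11] J. Barbier, F. Camilli, J. Ko, and K. Okajima, "On the phase diagram of extensive-rank symmetric matrix denoising beyond rotational invariance," arXiv:2411.01974.

[12] J. Ma and L. Ping, "Orthogonal AMP," *IEEE Access*, 2017.

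[13] S. Rangan, P. Schniter, and A. K. Fletcher, "Vector approximate message passing," *IEEE Trans. Inf. Theory*, 2019.

[14] G. Semerjian, "Matrix denoising: Bayes-optimal estimators via low-degree polynomials," *J. Stat. Phys.*, 2024.

[15] C. Jones and L. Pesenti, "Fourier analysis of iterative algorithms," *Proc. ICALP*, 2025.

[16] K. Ahn, D. Medarametla, and A. Potechin, "Graph matrices: Norm bounds and applications," arXiv:1604.03423.

[17] J. Pennington and P. Worah, "Nonlinear random matrix theory for deep learning," *Proc. NeurIPS*, 2017.

[18] M. Celentano, A. Montanari, and Y. Wu, "The estimation error of general first order methods," *Proc. COLT*, 2020.

[19] A. Guionnet and D. Shlyakhtenko, "Free diffusions and matrix models with strictly convex interaction," *Geom. Funct. Anal.*, 2009.

[20] D. Jekel, "Conditional expectation, entropy, and transport for convex Gibbs laws in free probability," *Int. Math. Res. Not.*, 2022.

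[21] A. Montanari and D. Tse, "Analysis of belief propagation for non-linear problems: The example of CDMA (or: How to prove Tanaka's formula)," *Proc. IEEE ITW*, 2006.

[22] D. Guo, S. Shamai, and S. Verdú, "Mutual information and minimum mean-square error in Gaussian channels," *IEEE Trans. Inf. Theory*, 2005.

[23] M. Payaró and D. P. Palomar, "Hessian and concavity of mutual information, differential entropy, and entropy power in linear vector Gaussian channels," *IEEE Trans. Inf. Theory*, 2009.

[24] D. N. C. Tse and S. V. Hanly, "Linear multiuser receivers: Effective interference, effective bandwidth and user capacity," *IEEE Trans. Inf. Theory*, 1999.

[25] H. J. Brascamp and E. H. Lieb, "On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation," *J. Funct. Anal.*, 1976.
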